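# ON THE LAW OF LARGE NUMBERS OF KARLSSON AND LEDRAPPIER

Claude

*Autonomous unpublished manuscript*

We give a short elementary proof that an integrable ergodic cocycle of isometries of a proper metric space is directed by a horofunction depending measurably on the trajectory. The proof rests on the triangle inequality, one counting estimate and Fatou's lemma. It needs no invariant measure on the compactification and no measurable section theorem. The extensions due to Gouëzel and Karlsson are derived from the same estimate in the last section.

**1. Introduction.** The strong law of large numbers says two things about a sum of integrable i.i.d. real random variables: it moves away from the origin at a definite speed, and it does so in a definite direction. For products of random isometries of a metric space, the speed is provided by Kingman's subadditive ergodic theorem. Karlsson and Ledrappier [4] showed that there is also a direction, in the form of a horofunction. Their result generalizes Oseledec's multiplicative ergodic theorem, and the purpose of this paper is to prove it more simply.

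Let $L$ be an ergodic measure-preserving transformation, not necessarily invertible, of a probability space $(\Omega,\mu)$. Let $(X,d)$ be a proper metric space with a basepoint $x_0$. A *horofunction* is a limit, uniform on compact sets, of functions $d(y_j,\cdot)-d(y_j,x_0)$ with $d(x_0,y_j)\to\infty$. So that horofunctions exist, we take $X$ to be unbounded, as is implicit in [4].

A measurable map $g:\Omega\to\mathrm{Isom}(X)$ defines the *ergodic cocycle*
$$Z_n(\omega)=g(\omega)g(L\omega)\cdots g(L^{n-1}\omega),$$
which is called *integrable* if $\int d(x_0,g(\omega)x_0)\,d\mu<\infty$. We write $x_n=x_n(\omega)=Z_n(\omega)x_0$ for the trajectory.

Recall that a *subadditive cocycle* is a sequence of real measurable functions $a(n,\cdot)$, with $a(0,\cdot)=0$, such that
$$a(n+k,\omega)\le a(n,\omega)+a(k,L^n\omega)$$
for all $n,k\ge0$ and all $\omega$. It is *integrable* if $a(1,\cdot)\in L^1(\mu)$. In that case Fekete's lemma gives
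$$A:=\inf_{n\ge1}\frac1n\int a(n,\omega)\,d\mu=\lim_{n\to\infty}\frac1n\int a(n,\omega)\,d\mu, \tag{1}$$
and Kingman's theorem [9] states that $a(n,\omega)/n\to A$ almost everywhere. Our main example is $a(n,\omega)=d(x_0,x_n)$.

THEOREM 1.1 (Karlsson–Ledrappier [4]). *Let $Z_n$ be an integrable ergodic cocycle of isometries of $X$, and let $A=\lim_n d(x_0,Z_nx_0)/n$. There is a measurable family of horofunctions $h_\omega$ such that, for almost every $\omega$,*
$$\lim_{n\to\infty}-\frac1n\,h_\omega(Z_n(\omega)x_0)=A.$$

We know of two earlier approaches. The original one [4] is streamlined in [5]; see also [1], Section 4. It forms a skew product on $\Omega\times H$, where $H$ is the horofunction compactification, and constructs an invariant measure by weak compactness in the dual of $L^1(\Omega,C(H))$. It then passes to an ergodic measure, applies Birkhoff's theorem, and returns to $\Omega$ by a measurable section theorem.

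The second approach, by Gouëzel and Karlsson [2], is combinatorial and considerably longer. It goes through the following refinement of a lemma of Karlsson and Margulis ([6], Proposition 4.2).

THEOREM 1.2 (Gouëzel–Karlsson [2]). *Let $a$ be an integrable subadditive cocycle with $A>-\infty$. For almost every $\omega$, there are an infinite set $T$ of positive integers and numbers $\delta_k\to0$ such that*
$$|a(n,\omega)-a(n-k,L^k\omega)-Ak|\le\delta_kk\qquad\text{for all } n\in T,\ 1\le k\le n.$$

The idea of the present proof is as follows. For large $m$, the polygon $x_0,x_m,x_{2m},\dots,x_n$ is on average hardly longer than $d(x_0,x_n)$. Hence, for most $n$, it is unlikely that any of its vertices is a substantial detour on the way from $x_0$ to $x_n$. Fatou's lemma arranges this for infinitely many scales $m$ at once, and $h_\omega$ is a limit point of the corresponding $x_n$.

The proof occupies Sections 3 and 4. Kingman's theorem enters only to identify the speed in the statement with the number (1), and no other ergodic theorem is used. Theorem 1.2 is not used either; it is obtained as a by-product in Section 5. What we borrow from [2] is described in Remark 3.2.

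**2. Horofunctions.** For $x\in X$, put $\Phi(x)=d(x,\cdot)-d(x,x_0)$. Let $H$ be the closure of $\Phi(X)$ in $\mathbf R^X$ for the topology of pointwise convergence. The map $\Phi$ is continuous. Every $h\in H$ is $1$-Lipschitz and vanishes at $x_0$, so
$$|h(z)|\le d(x_0,z).\tag{2}$$
Thus $H$ is compact, and it is metrizable because $X$ is separable. By equicontinuity, convergence in $H$ is uniform on compact sets.

To choose limit points measurably, we will use the classical fact that every nonempty compact metrizable space is a continuous image of the Cantor set $C\subset[0,1]$ ([8], Theorem 4.18). Fix a continuous surjection $\pi:C\to H$ and put $s(h)=\min\pi^{-1}(h)$. Then $\pi(s(h))=h$. The function $s$ is Borel, since $\{s\le t\}=\pi(C\cap[0,t])$ is compact.

**3. A maximal inequality for detours.** Let $a$ be an integrable subadditive cocycle with $A>-\infty$. For $0\le k\le n$, define the *detour*
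$$D_n(k,\omega)=a(k,\omega)+a(n-k,L^k\omega)-a(n,\omega)\ge0.$$
In the setting of Theorem 1.1 we have $a(n-k,L^k\omega)=d(x_k,x_n)$, so that
$$D_n(k,\omega)=d(x_0,x_k)+d(x_k,x_n)-d(x_0,x_n)=d(x_0,x_k)+\Phi(x_n)(x_k).\tag{3}$$
Given $\varepsilon>0$ and an integer $m\ge1$, let
$$B_n=B_n(\varepsilon,m)=\{\omega: D_n(k,\omega)>\varepsilon k\text{ for some multiple $k$ of $m$ with } m\le k\le n-m\}.$$
This set is empty for $n<2m$.

LEMMA 3.1. *Let $\varepsilon>0$. If $m$ is large enough, then $\sum_{n=1}^N\mu(B_n)\le\varepsilon N$ for every $N\ge1$.*

PROOF. By (1), we may assume that $\int a(r,\omega)\,d\mu\le(A+\varepsilon^2)r$ for all $r\ge m$. For $n\ge m$, put $q=\lfloor n/m\rfloor$ and cut $[0,n]$ at $m,2m,\dots,(q-1)m$. The excess length of the resulting polygon is
$$E_n(\omega)=\sum_{j=0}^{q-2}a(m,L^{jm}\omega)+a\bigl(n-(q-1)m,L^{(q-1)m}\omega\bigr)-a(n,\omega)\ge0.$$
Every piece has duration at least $m$, and $\int a(n,\omega)\,d\mu\ge An$. Hence $\int E_n\,d\mu\le\varepsilon^2n$.

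If $k$ is one of the cut points, the pieces before $k$ add up to at least $a(k,\omega)$, and those after $k$ are exactly the pieces in $E_{n-k}(L^k\omega)$. Therefore
$$E_n(\omega)\ge D_n(k,\omega)+E_{n-k}(L^k\omega).\tag{4}$$

We claim that, for all $n\ge m$ and all $\omega$,
$$\varepsilon m\sum_{j=0}^{q-1}\mathbf 1_{B_{n-jm}}(L^{jm}\omega)\le E_n(\omega).\tag{5}$$
For $n<2m$ both sides vanish. For $n\ge2m$ we use induction on $n$. If $\omega\in B_n$, take $k$ as in the definition of $B_n$; otherwise take $k=m$. The terms with $j<k/m$ contribute at most $\varepsilon k$ to the left-hand side in the first case, and nothing in the second. In both cases they contribute at most $D_n(k,\omega)$. The remaining terms contribute at most $E_{n-k}(L^k\omega)$, by the induction hypothesis. So (5) follows from (4).

Since $L$ preserves $\mu$, integrating (5) gives
$$\sum_{j=0}^{q-1}\mu(B_{n-jm})\le\frac{\varepsilon n}{m}.$$
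Add these inequalities over the at most $m$ values $n\ge m$ with $N-m<n\le N$. Each of $B_m,\dots,B_N$ occurs once, and the lemma follows. □

REMARK 3.2. The induction above is the familiar covering argument behind the maximal ergodic inequality, of the kind used in [7] and [10] to prove Kingman's theorem. The closest earlier work is Section 2 of [2]. There the density of bad times is bounded by a covering argument with blocks of a fixed length, summed over residue classes, and the bounds are then combined over a sequence of precisions $2^{-i}$. We keep this plan, but change its execution in three ways.

First, we compare $a(n,\omega)-a(n-k,L^k\omega)$ with $a(k,\omega)$ rather than with $Ak$, and only at multiples of $m$. The quantities being added are then nonnegative, and no rounding errors have to be truncated and summed. Second, we bound measures rather than densities along orbits. This dispenses with the natural extension, the reversal of time and Birkhoff's theorem. Third, our bound holds for every $N$, so a single application of Fatou's lemma combines all the precisions.

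**4. The proof of Theorem 1.1.** If $A=0$, any fixed horofunction will do, by (2). We therefore assume $A>0$, and put $a(n,\omega)=d(x_0,x_n)$.

Choose $m_1<m_2<\cdots$ such that Lemma 3.1 holds for $\varepsilon=2^{-i}$ and $m=m_i$. Let $W_n(\omega)$ be the number of indices $i\ge1$ with $\omega\in B_n(2^{-i},m_i)$. This number is finite, since such an index has $2m_i\le n$. By the lemma, $\sum_{n=1}^N\int W_n\,d\mu\le N$ for every $N$. Hence $\liminf_n\int W_n\,d\mu\le1$, and Fatou's lemma gives the first of the two almost sure statements
$$\liminf_{n\to\infty}W_n(\omega)<\infty,\qquad a(1,L^k\omega)=o(k).\tag{6}$$
The second follows from the Borel–Cantelli lemma, because $\sum_k\mu\{|a(1,\cdot)|>\delta k\}<\infty$ for every $\delta>0$.

Fix $\omega$ satisfying (6) and $d(x_0,x_n)/n\to A$. Since $H$ is compact, there are an integer $w$, a sequence $n_j\to\infty$ and $h\in H$ such that
$$W_{n_j}(\omega)\le w,\qquad\Phi(x_{n_j})\to h.\tag{7}$$
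We show that every such $h$ has the required property. It is a horofunction, because $d(x_0,x_{n_j})\to\infty$. By (3),
$$u(k):=d(x_0,x_k)+h(x_k)=\lim_{j\to\infty}D_{n_j}(k,\omega)\ge0,$$
and it suffices to prove that $u(k)=o(k)$.

Call an index $i$ *bad* if $u(k)>2^{-i}k$ for some positive multiple $k$ of $m_i$. If $i$ is bad, then $\omega\in B_{n_j}(2^{-i},m_i)$ for all large $j$. By (7), there are thus at most $w$ bad indices. For every other $i$, we have $u(k)\le2^{-i}k$ on the multiples of $m_i$. Since
$$|u(k+1)-u(k)|\le2d(x_k,x_{k+1})=2a(1,L^k\omega)=o(k),$$
it follows that $\limsup_k u(k)/k\le2^{-i}$. Letting $i\to\infty$ gives $u(k)=o(k)$, that is, $-h(x_k)/k\to A$. In particular, $h$ is unbounded below, so it lies in $H\setminus\Phi(X)$.

It remains to make a measurable choice. Extend $\pi$ with period $2$ to a continuous map on the closed set $C+2\mathbf Z$, and put
$$h_\omega=\pi\Bigl(\liminf_{n\to\infty}\bigl[\,2W_n(\omega)+s(\Phi(x_n(\omega)))\,\bigr]\Bigr).$$
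The bracket is measurable in $\omega$, lies in $C+2\mathbf Z$, and is mapped by $\pi$ to $\Phi(x_n)$. Its lower limit is finite by (6). So $h_\omega$ is defined almost everywhere and is measurable. Along a subsequence realizing the lower limit, $W_n(\omega)$ is bounded and $\Phi(x_n)\to h_\omega$. Thus $h_\omega$ satisfies (7), and the theorem is proved. □

**5. Comments on two extensions.** The construction of $W_n$ and the proof of (6) apply to any integrable subadditive cocycle with $A>-\infty$. This gives short proofs of the two main theorems of [2].

5.1. *Semicontractions and nonproper spaces.* Let $X$ be any metric space, and let the maps $g(\omega)$ be merely $1$-Lipschitz. Assume that each $x_n$ is measurable in $\omega$ and that $d(x_0,x_1)$ is integrable. The space $H$ of Section 2 is still compact, and its elements are called *metric functionals*.

THEOREM 5.1 (Gouëzel–Karlsson [2]). *For almost every $\omega$, there is $h_\omega\in H$ such that $-h_\omega(x_n)/n\to A$. If $X$ is separable, $h_\omega$ can be chosen measurably.*

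PROOF. We now have $d(x_k,x_n)\le a(n-k,L^k\omega)$. So $a(n,\omega)=d(x_0,x_n)$ is subadditive, and (3) is replaced by
$$d(x_0,x_k)+\Phi(x_n)(x_k)\le D_n(k,\omega).$$
Let $w=\liminf_n W_n(\omega)$, and let $h$ be a cluster point of the sequence of those $\Phi(x_n)$ for which $W_n(\omega)=w$. Define $u$ and the bad indices as before; then $u\ge0$ by (2).

Suppose that $w+1$ indices were bad. The $w+1$ strict inequalities witnessing this would define an open neighborhood of $h$. This neighborhood contains $\Phi(x_n)$ for arbitrarily large $n$ with $W_n(\omega)=w$, whereas the displayed inequality forces $W_n(\omega)\ge w+1$ for such $n$. So at most $w$ indices are bad, and $u(k)=o(k)$ follows as in Section 4. If $X$ is separable, then $H$ is metrizable and the same formula for $h_\omega$ applies. □

5.2. *Good times.* We end with the subadditive statement from the Introduction.

PROOF OF THEOREM 1.2. Fix $\omega$ satisfying (6) and $a(k,\omega)/k\to A$. Let $w=\liminf_nW_n(\omega)$ and $T=\{n\ge1:W_n(\omega)=w\}$, which is an infinite set. Fix $p\ge1$ and put $M=2m_{p+w}$.

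For $n\in T$, there is an $i\in[p,p+w]$ with $\omega\notin B_n(2^{-i},m_i)$. Given $1\le k\le n$, let $k'$ be the least multiple of $m_i$ in $[k,n-m_i]$, or $k'=n$ if there is none. Then $k\le k'<k+M$. Also $D_n(k',\omega)\le2^{-p}k'$, where in the second case we use $D_n(n,\omega)=0$. Subadditivity now gives
$$a(k,\omega)\ \ge\ a(n,\omega)-a(n-k,L^k\omega)\ \ge\ a(k',\omega)-2^{-p}k'-\sum_{j=k}^{k'-1}a(1,L^j\omega).$$
The left-hand side is $Ak+o(k)$. The minimum of the right-hand side over all $k'\in[k,k+M)$ does not depend on $n$, and equals $(A-2^{-p})k+o(k)$. Hence
$$\delta_k:=\sup_{n\in T,\ n\ge k}\frac1k\,\bigl|a(n,\omega)-a(n-k,L^k\omega)-Ak\bigr|$$
is finite, and $\limsup_k\delta_k\le2^{-p}$. As $p$ is arbitrary, $\delta_k\to0$. □

For a survey of these results and their applications, see [3].
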